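\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\cT}{\mathcal T}
\newcommand{\st}{\tilde s}
\newcommand{\arc}{[\frown]}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\mS}{mS}
\DeclareMathOperator{\Seg}{Seg}
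\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title[Probability laws for flagged degeneracy loci]{Probability laws for flagged symmetric and\\ skew-symmetric degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi expanded the Segre--Schwartz--MacPherson classes of the corank strata of skew-symmetric and symmetric matrices in the probabilities of a stochastic six-vertex model. We extend both formulas from corank strata to all Borel orbits, and from cohomology to $K$-theory. In cohomology we find the coefficients in closed form. In $K$-theory the classes of both types become probabilities of events for a random Gram matrix over a finite field. We also give finite product formulas, and we determine in every Lie type the subgroups whose invariant loci have expansions with coefficients $0$ and $1$.
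\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A symmetric or skew-symmetric form on a vector bundle stratifies the base by corank. If the bundle carries a flag of subbundles, there is a much finer stratification, by the ranks of the pairings between all members of the flag. The universal models of these strata are the orbits of $\GL_m$, respectively of its Borel subgroup, in $\Lambda^2\CC^m$ and $S^2\CC^m$. The fundamental classes of the Borel orbit closures have known expansions in Schubert polynomials \cite{Bri,WY,HMP}. This paper is about two refinements of the fundamental class: the Segre--Schwartz--MacPherson (SSM) class, and its $K$-theoretic version, the motivic Segre class.

For the corank strata $\Sigma^\wedge_{m,r}$ and $\Sigma^S_{m,r}$, Rim\'anyi \cite{Rim}, building on \cite{PR}, proved that
\begin{equation}\label{eq:rim}
 \ssm(\Sigma^\wedge_{m,r})=\sum_{d(\lambda)=r}\st_\lambda,
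 \qquad
 \sum_r t^r\ssm(\Sigma^S_{m,r})=\sum_\lambda V_{\kappa(\lambda)}(t)\,\st_\lambda .
\end{equation}
Here $\lambda$ has at most $m$ parts, and $\st_\lambda(x_1,\ldots,x_m)$ is the SSM class of a matrix Schubert cell \cite{FR}. The Maya-dimer statistic $d(\lambda)$ counts the dimers $\{1,2\},\{3,4\},\ldots$ that contain exactly one element of $I_\lambda=\{\lambda_{m+1-a}+a:1\le a\le m\}$. The number $\kappa(\lambda)$ is the length of the $2$-core, and the Chebyshev polynomials are given by $V_0=1$, $V_1=2t-1$, $V_k=2tV_{k-1}-V_{k-2}$. He also identified $\st_\lambda$ with the probability that a stochastic six-vertex model has exit set $I_\lambda$. Thus the first formula is the probability of an event, and the second is the mean of a signed observable.

We extend \eqref{eq:rim} to every Borel orbit, in cohomology and in $K$-theory, and we determine when classes of this kind are events.

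\subsection*{The colored six-vertex random injection}
Take rows $1,\ldots,m$, numbered from the top, and columns $1,2,\ldots$, and put
\[
 b_i=\frac{x_i}{1+qx_i}.
\]
A path of color $i$ enters row $i$ from the left, and nothing enters from below. Empty edges have color $\infty$. Suppose that a vertex of row $i$ receives the color $a$ from the left and the color $a'\ne a$ from below. The two colors go straight on with probability $qb_i$ if $a<a'$, and with probability $b_i$ if $a>a'$. Otherwise $a$ turns up and $a'$ turns right. This is the colored stochastic six-vertex model \cite{BW}.

Let $\bw(i)$ be the column in which color $i$ leaves the top row. For an injection $w:[m]\to\ZZ_{>0}$ set
\[
 p_w=\PP(\bw=w).
\]
This is a polynomial in $q,b_1,\ldots,b_m$, which we regard as a power series in $x$. It is a true probability when $q\ge1$ and all $x_i\ge0$. At $q=1$ it is the SSM class of the matrix Schubert cell of $w$ (cf.\ \cite{KZ2} and Example~\ref{ex:hom}), and
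\begin{equation}\label{eq:forget}
 \st_\lambda=\sum_{w([m])=I_\lambda}p_w|_{q=1}.
\end{equation}

\subsection*{Arbitrary loci: a universal expansion}
We treat two theories together. In \emph{cohomology}, $q=1$, $\Seg=\ssm$, and $E$ is the Euler characteristic. In \emph{$K$-theory}, $q$ is an indeterminate, $\Seg=\mS$ is the motivic Segre class, and $E$ is the $\chi_y$-genus at $y=-q$, so that $E(\CC)=q$. The $K$-theoretic Chern roots are written $\xi_i=1+(q-1)x_i$. Details are in Section~\ref{sec:classes}.

Let $B_m\subset\GL_m$ be the lower triangular group. Let $F$ be a finite direct sum of Schur functors, and put $F_n=F(\CC^n)$. For $n\ge\max w$, the Schubert cell $C_w$ is the set of $m\times n$ matrices $M$ with
\[
 M_{i,w(i)}=1,\qquad M_{ij}=0\quad\text{if } j>w(i)\text{ or }j\in\{w(1),\ldots,w(i-1)\}.
\]
It is an affine space, and we denote its dimension by $\ell(w)$. We extend $w$ to a permutation of $[n]$ that increases after position $m$. This permutation has length $\ell(w)$.

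\begin{theorem}[Universal expansion]\label{thm:univ}
Let $\Sigma\subset F_m$ be constructible and $B_m$-stable. Then, as power series,
\[
 \Seg(\Sigma)=\sum_w q^{-\ell(w)}\,E\bigl(\{M\in C_w: F(M)v\in\Sigma\}\bigr)\,p_w ,
\]
where in each term $v$ is a general element of $F_n$, for any $n\ge\max w$.
\end{theorem}

\subsection*{Skew-symmetric matrices: every Borel orbit is an event}
A \emph{diagram} $z$ on $[m]$ is a collection of disjoint two-element subsets (\emph{arcs}) and one-element subsets (\emph{loops}). The remaining points are \emph{null}. In the skew case loops are not allowed. The $B_m$-orbits $\Sigma_z^\wedge\subset\Lambda^2\CC^m$ and $\Sigma_z^S\subset S^2\CC^m$ are indexed by diagrams \cite{Sze}: the orbit $\Sigma_z$ consists of the matrices whose northwest submatrices have the same ranks as those of the adjacency matrix of $z$. Their corank is the number of null points.

Let $z(w)$ be the diagram without loops in which $\{i,j\}$ is an arc exactly when $\{w(i),w(j)\}$ is one of the dimers $\{1,2\},\{3,4\},\ldots$.

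\begin{theorem}[Dimer matching formula]\label{thm:skew}
In cohomology, for every diagram $z$ without loops,
\[
 \ssm(\Sigma_z^\wedge)=\sum_{z(w)=z}p_w .
\]
For $x_1,\ldots,x_m\ge0$ this equals $\PP\bigl(z(\bw)=z\bigr)$.
\end{theorem}

\subsection*{Symmetric matrices: inversions and parities}
Let $z$ have arcs $\{i_1<j_1\},\ldots,\{i_k<j_k\}$, loops $f_1<\cdots<f_s$, and $r$ null points. Given $w$, list the null points as $\rho_1,\ldots,\rho_r$ with $w(\rho_1)<\cdots<w(\rho_r)$. Let $h_a$ be the number of columns to the left of $w(\rho_a)$ that are not in the image of $w$. Call $w$ \emph{$z$-admissible} if
\[
 w(i_a)>w(j_a)\quad(1\le a\le k),
 \qquad\qquad
 h_a\equiv a\pmod 2\quad(1\le a\le r).
\]
Let $\varepsilon(z,w)$ be the sign of the permutation $j_1i_1\cdots j_ki_k\,f_1\cdots f_s\,\rho_r\cdots\rho_1$ of $[m]$.

\begin{theorem}[Inversion--parity formula]\label{thm:sym}
In cohomology, for every diagram $z$,
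\[
 \ssm(\Sigma_z^S)=2^{k+r}\sum_{w\ z\text{-admissible}}(-1)^{\ell(w)+r}\,\varepsilon(z,w)\,p_w .
\]
\end{theorem}

So all nonzero coefficients of one orbit have the same absolute value. Summing Theorems~\ref{thm:skew} and~\ref{thm:sym} over the diagrams with $r$ null points gives a new proof of \eqref{eq:rim}.

\subsection*{$K$-theory: both types are events}
A \emph{signed diagram} is a diagram with a sign on each loop. Let $z(i)$ be the partner of $i$, with $z(i)=i$ for a loop and $z(i)=\infty$ for a null point. Let $s_iz$ be obtained from $z$ by interchanging the points $i$ and $i+1$. We define operators $T_i$, acting on the right on linear combinations of signed diagrams, by
\begin{equation}\label{eq:ruleU}
 zT_i=\begin{cases}(q-1)z+s_iz,& z(i)\le z(i+1),\\ q\,s_iz,& z(i)>z(i+1).\end{cases}
\end{equation}
There is one exception. In the symmetric case, if $i$ and $i+1$ form an arc $\arc$ or are both loops, then only these two points change, according to
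\begin{equation}\label{eq:ruleN}
\begin{aligned}
 \arc\,T_i&=\arc+\tfrac{q-1}2[++]+\tfrac{q-1}2[--],\\
 [\pm\pm]\,T_i&=2\arc+\tfrac{q-3}2[\pm\pm]+\tfrac{q-1}2[\mp\mp],\\
 [\pm\mp]\,T_i&=\tfrac{q-1}2[\pm\mp]+\tfrac{q+1}2[\mp\pm].
\end{aligned}
\end{equation}
Put $T_w=T_{i_1}\cdots T_{i_\ell}$ for a reduced word $w=s_{i_1}\cdots s_{i_\ell}$. The restriction $\zeta|_m$ of a diagram on $[n]$ is obtained by deleting the points after $m$; their partners in $[m]$ become null. For an unsigned diagram $z$ on $[m]$, let $[z]$ extract the sum of the coefficients of all $\zeta$ for which $\zeta|_m$ is $z$ with some signs.

Take $n$ even and large. In the skew case let $J$ be the standard block diagonal symplectic matrix, and let $\theta$ have the arcs $\{1,2\},\{3,4\},\ldots$. In the symmetric case let $J$ be the identity matrix, and let $\theta$ consist of $n$ positive loops.

\begin{theorem}[Gram matrix formula]\label{thm:K}
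In both the skew and the symmetric case, for every diagram $z$,
\[
 \mS(\Sigma_z)=\sum_w q^{-\ell(w)}\,[z](\theta T_w)\;p_w .
\]
If $q\equiv1\pmod4$ is a prime power and $x_1,\ldots,x_m\ge0$, then
\[
 \mS(\Sigma_z)=\PP\bigl(MJM^T\in\Sigma_z(\FF_q)\bigr),
\]
where, given $\bw$, the matrix $M$ is uniformly distributed in $C_{\bw}(\FF_q)$.
\end{theorem}

The signs in the symmetric formula \eqref{eq:rim} therefore have a single source: the number $(q-3)/2$ in \eqref{eq:ruleN} counts lines in a plane over $\FF_q$, and it equals $-1$ at $q=1$.

The infinite sums can be replaced by finite products. Put $x_{ij}=x_i+x_j+(q-1)x_ix_j$. Define combinations of signed diagrams on two points by $K_i=\arc$ in the skew case, and by
\[
 K_i=\frac{x_{ii}\arc+\frac12\xi_i(\xi_i+1)[++]+\frac12\xi_i(\xi_i-1)[--]}{1+qx_{ii}}
\]
in the symmetric case. We write $\otimes$ for concatenation of diagrams.

\begin{theorem}[Triangular product formula]\label{thm:finite}
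In both theories and for both types,
\[
 \Seg(\Sigma_z)=[z]\left((K_1\otimes\cdots\otimes K_m)\prod_{i=2}^m\ \prod_{j=i-1}^{1}\frac{1+x_{ij}T_{i+j-1}}{1+qx_{ij}}\right),
\]
where from left to right $i$ increases, and $j$ decreases for fixed $i$. Let $q\ge1$ and $x_i\ge0$, and in the symmetric case assume $(3-q)x_{ij}\le2$ for $i\ne j$. Then the $K_i$ are probability vectors and the factors are stochastic matrices.
\end{theorem}

For example, the skew Chern--Schwartz--MacPherson class is a sum of products $\prod_{(i,j)\in D}(x_i+x_j)$, and each subset $D$ of $\{(i,j):j<i\le m\}$ is used by exactly one orbit. In the symmetric case the SSM classes are probabilities in this finite model whenever $x_i+x_j\le1$ for $i\neq j$. The constant $1$ cannot be increased (Example~\ref{ex:two}).

\subsection*{Other Lie types: which loci are events}
Let $G$ be a connected reductive complex group with Weyl group $W$. The classes $\ssm(X^w)$ of the opposite Schubert cells form a basis of $H^*(G/B)$, and their sum is $1$. For a constructible $Z\subset G/B$ write $\ssm(Z)=\sum_wc_w(Z)\ssm(X^w)$. A closed subgroup $H\subset G$ is \emph{spherical of minimal rank} \cite{Res} if it has an open orbit $\mathcal O_0\subset G/B$ whose stabilizers contain maximal tori of $H$.

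\begin{theorem}[Classification of events]\label{thm:class}
For a closed subgroup $H\subset G$ the following are equivalent.
\begin{enumerate}
\item $c_w(Z)\in\{0,1\}$ for all $w$ and all $H$-stable constructible $Z$.
\item $c_w(Z)\ge0$ for all $w$ and all $H$-stable constructible $Z$.
\item $H$ is spherical of minimal rank.
\end{enumerate}
In this case every orbit $\mathcal O$ satisfies $\ssm(\mathcal O)=\sum_{w\mathcal O=\mathcal O_0}\ssm(X^w)$, where $W$ acts on the orbits by Knop's action \cite{Kno}.
\end{theorem}

Ressayre \cite{Res} classified these pairs. They include $(\mathrm{SL}_{2n},\mathrm{Sp}_{2n})$, $(\mathrm{SO}_{2n},\mathrm{SO}_{2n-1})$, $(\mathrm{SO}_7,G_2)$ and $(E_6,F_4)$, but not $(\GL_n,\mathrm O_n)$ for $n\ge2$.

\smallskip

The proofs do not use the Pfaffian identities of \cite{Rim} or the formulas of \cite{PR}. They start from three known ideas. Demazure--Lusztig operators act on characteristic classes by convolution; see \cite{AM,AMSS2} for Schubert cells and \cite{RW} for square-zero Borel orbits. The colored six-vertex model is a product in the Hecke algebra \cite{Gal}, and it computes classes of ordinary Schubert cells \cite{KZ1,KZ2}. The orbits of a spherical subgroup span a Hecke module \cite{LV,Kno}, of which \eqref{eq:ruleU}--\eqref{eq:ruleN} is an instance. We combine these through a Taylor formula in the basis $p_w$. In the symmetric case we then realize the module at $q=1$ in a Clifford algebra, where Wick's formula evaluates the coefficients.

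In lowest degree, Theorems~\ref{thm:skew} and~\ref{thm:sym} give the Schubert expansions of Brion \cite{Bri}. Theorem~\ref{thm:finite} is an analogue of the involution pipe dream formulas of Hamaker, Marberg and Pawlowski \cite{HMP} for fundamental classes. Motivic classes of orbit closures have also been studied by Jeon \cite{Jeo}, by means of isotropic degeneracy loci.

Section~\ref{sec:classes} collects the properties of Segre classes that we need. Section~\ref{sec:vertex} proves the universal expansion. Section~\ref{sec:gram} proves Theorems~\ref{thm:K} and~\ref{thm:skew}, and Section~\ref{sec:sym} proves Theorem~\ref{thm:sym}. The product formula is proved in Section~\ref{sec:finite} and the classification in Section~\ref{sec:lie}.

\section{Segre classes and Demazure--Lusztig operators}\label{sec:classes}

\subsection{The two theories}
Let a torus $\mathbb T$ act on a smooth quasi-projective variety $X$. The motivic Chern class \cite{BSY,FRW,AMSS2} is a homomorphism $\mC$ from the Grothendieck group of $\mathbb T$-varieties $\pi:Y\to X$ to $K_{\mathbb T}(X)[q]$. It commutes with proper pushforward, and
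\[
 \mC[Y]=\pi_*\lambda_{-q}(T^*Y)\qquad\text{if $Y$ is smooth and $\pi$ is proper,}
\]
where $\lambda_{-q}=\sum_j(-q)^j\Lambda^j$. The equivariant Chern--Schwartz--MacPherson class $\csm[Y]=\csm(\pi_*\one_Y)$ \cite{Ohm} has the same properties, with $c(TY)$ in place of $\lambda_{-q}(T^*Y)$. We allow rational combinations of varieties.

By equivariant compactification and resolution of singularities, the smooth $Y$ that are proper over $X$ generate the Grothendieck group. The same holds for varieties with a $B_n$-action. We call such $Y$ \emph{generators}.

For a fixed point $o\in X$ put
\[
 \Seg_o[Y]=\frac{\mC[Y]|_o}{\lambda_{-q}(T_o^*X)},
 \qquad\text{respectively}\qquad
 \Seg_o[Y]=\frac{\csm[Y]|_o}{c(T_oX)}.
\]
If $X$ is a representation, this does not depend on $o$, and we write $\Seg[Y]$. These classes are multiplicative for Cartesian products and compatible with restriction to subtori. If $h:X'\to X$ is smooth and equivariant, and $o'$ is a fixed point, then
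\begin{equation}\label{eq:pull}
 \Seg_{o'}[Y\times_XX']=\Seg_{h(o')}[Y].
\end{equation}
Indeed, for a generator this follows from flat base change and the relative tangent sequence.

Now let $X=F_n$, with the diagonal torus. In cohomology $x_i$ is the weight of the $i$th coordinate line of $\CC^n$. In $K$-theory $\xi_i=1+(q-1)x_i$ is the class of the dual line. In both cases
\[
 \Seg[Y]\in\Bbbk[[x_1,\ldots,x_n]],
\]
with $\Bbbk=\QQ$ in cohomology and $\Bbbk=\QQ(q)$ in $K$-theory. For $m\le n$, projection to the first $m$ coordinates induces a linear surjection $F_n\to F_m$, equivariant for $B_n\to B_m$. By \eqref{eq:pull}, pulling back along it does not change $\Seg[Y]$.

\begin{lemma}[Constant term]\label{lem:const}
The value of $\Seg[Y]$ at $x=0$ is $E(Y_v)$, where $Y_v$ is the fiber over a general $v\in F_n$.
\end{lemma}

\begin{proof}
Let $Y$ be a generator. Setting $x=0$ forgets the torus, so we may restrict to any point $v$. Near a general $v$ the map $Y\to F_n$ is smooth, and $Y_v$ has trivial normal bundle. Hence $\mC[Y]|_v=(1-q)^{\dim F_n}E(Y_v)$ and $\csm[Y]|_v=\chi(Y_v)$.
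\end{proof}

\subsection{Convolution}
The Demazure--Lusztig operators on power series are
\[
 \sT_if=qf+(1-x_i+qx_{i+1})\,\frac{f-s_if}{x_i-x_{i+1}} .
\]
In the variables $\xi$ they take the usual form $q-\frac{\xi_i-q\xi_{i+1}}{\xi_i-\xi_{i+1}}(1-s_i)$. They satisfy the braid relations and $(\sT_i-q)(\sT_i+1)=0$ \cite{Lus}, so $\sT_w$ is well defined.

Write $B=B_n$, and let $P_i=B\cup Bs_iB$. For a $B$-variety $\pi:Y\to F_n$ let
\[
 \cT_iY=Bs_iB\times^BY\longrightarrow F_n,\qquad (g,y)\mapsto g\,\pi(y).
\]
The next lemma is the standard computation of \cite{AM,AMSS2,RW}, in our setting.

\begin{lemma}[Convolution]\label{lem:conv}
We have $\Seg[\cT_iY]=\sT_i\Seg[Y]$.
\end{lemma}

\begin{proof}
Let $Y$ be a generator and $f=\Seg[Y]$. Then $P_i\times^BY$ is smooth, and it is proper over $P_i\times^BF_n=\PP^1\times F_n$. Its fibers over the two fixed points of $\PP^1$ are $Y$ and $s_iY$. Localization on $\PP^1$ gives $\Seg[P_i\times^BY]=\phi f+s_i(\phi f)$, where
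\[
 \phi=\frac{1-q\xi_i/\xi_{i+1}}{1-\xi_i/\xi_{i+1}}=\frac{1+qx_i-x_{i+1}}{x_i-x_{i+1}} .
\]
The last expression is also the correct factor in cohomology. Now subtract the class $f$ of the closed fiber $Y$, and use $\phi+s_i\phi=1+q$.
\end{proof}

\section{The colored six-vertex measure and the universal expansion}\label{sec:vertex}

\subsection{A Taylor formula}
The following is a deformation of the expansion of a polynomial in Schubert polynomials by divided differences.

\begin{proposition}[Taylor formula]\label{prop:taylor}
Every $f\in\Bbbk[[x_1,\ldots,x_m]]$ has a unique expansion $\sum_wc_wp_w$ with $c_w\in\Bbbk$, and
\[
 c_w=q^{-\ell(w)}(\sT_wf)(0).
\]
\end{proposition}

\begin{proof}
Put $\sP_w=q^{-\ell(w)}\sT_w$ and $\sR_k(b)=1+b(\sT_k-q)$. For a tuple $a$ of power series without constant term, let $\ev_a$ be evaluation at $a$. The definition of $\sT_k$ gives
\begin{equation}\label{eq:exchange}
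 \ev_{s_ka}=\ev_a\circ\,\sR_k\!\left(\frac{a_{k+1}-a_k}{1-a_k+qa_{k+1}}\right),
\end{equation}
where the argument of $\sR_k$ is treated as a scalar. Fix $N\ge m$. Start from $(0^N,x_1,\ldots,x_m)$, and move $x_1$, then $x_2$, and so on, to the left of all the zeros. This gives
\begin{equation}\label{eq:rect}
 f(x)=\ev_{(0^N,x)}\left(\prod_{i=1}^m\ \prod_{j=N}^1\sR_{i+j-1}(b_i)\right)f .
\end{equation}

By the Hecke relations,
\[
 \sR_k(b)\sP_u=\begin{cases}
 (1-qb)\sP_u+qb\,\sP_{s_ku},&u^{-1}(k)<u^{-1}(k+1),\\
 (1-b)\sP_u+b\,\sP_{s_ku},&u^{-1}(k)>u^{-1}(k+1).
 \end{cases}
\]
Expand the product in \eqref{eq:rect} from the right. Read the word $u^{-1}(1),\ldots,u^{-1}(m+N)$ as the colors along a cut from the northwest to the southeast corner of the $m\times N$ grid. Initially the cut follows the left side and the bottom, and colors greater than $m$ stand for empty edges. The vertex $(i,j)$ receives its left and lower inputs in positions $k=i+j-1$ and $k+1$, and it puts its upper and right outputs in these positions. So a swap means that both colors go straight on, and the displayed rule is the vertex rule of the model. Consequently, if $w([m])\subset[N]$, the total coefficient of the $\sP_u$ with $u|_{[m]}=w$ is $p_w$.

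Let $\mathfrak m=(x_1,\ldots,x_m)$. Each swap contributes a factor in $\mathfrak m$, so the coefficient of $\sP_u$ lies in $\mathfrak m^{\ell(u)}$. In particular $p_w\in\mathfrak m^{\ell(w)}$, and the terms with $u([m])\not\subset[N]$ contribute an element of $\mathfrak m^{N+1-m}$ to \eqref{eq:rect}.

Consider one of the other terms, and put $w=u|_{[m]}$. Since $\sT_kf=qf$ for $k>m$, we have $\sP_uf=\sP_wf$. This series involves only the first $N$ variables, so its value at $(0^N,x)$ is its constant term. Letting $N\to\infty$ proves the formula.

Finally, recording the number of free entries in each row of $C_w$ is a bijection from injections to $\ZZ_{\ge0}^m$. So the number of $w$ with $\ell(w)\le d$ is the dimension of $\Bbbk[[x]]/\mathfrak m^{d+1}$. The corresponding $p_w$ span this quotient, hence are a basis of it. Uniqueness follows.
\end{proof}

\begin{lemma}[Convergence]\label{lem:converge}
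For real $q\ge1$, the sum $\sum_w|p_w|$ converges locally uniformly on the domain $\operatorname{Re}x_i>-1/(2q)$, $1\le i\le m$.
\end{lemma}

\begin{proof}
On this domain $|qb_i|<1$. A configuration is determined by its $m(m+1)/2$ occupied vertical edges and their colors. So at most $N^{m(m+1)/2}$ configurations have their last exit in column $N$. In each of them, at most $m(m+1)$ vertices touch an occupied vertical edge. Every other vertex has weight $1$ or $qb_i$, and at least $N-m(m+1)$ are of the second kind. The weights therefore decay exponentially in $N$.
\end{proof}

By the identity theorem, an expansion of a rational function in the $p_w$ with bounded coefficients holds numerically on this domain, and in particular for $x_i\ge0$. Taking $f=1$ gives $\sum_wp_w=1$.

\subsection{The coefficients of a locus}
\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Fix $w$ and $n$, and let $Y\subset F_n$ be the preimage of $\Sigma$. For a reduced word of $w$ we have $\cT_{i_1}\cdots\cT_{i_\ell}Y=BwB\times^BY$. By Lemmas~\ref{lem:const} and~\ref{lem:conv},
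\[
 (\sT_w\Seg(\Sigma))(0)=E\bigl(\{gB\in BwB/B:g^{-1}v\in Y\}\bigr).
\]
By row reduction, each coset $Bg^{-1}\subset Bw^{-1}B$ has a unique representative whose first $m$ rows form a matrix $M\in C_w$ and whose $i$th row, for $i>m$, is the $w(i)$th unit vector. The condition $g^{-1}v\in Y$ then reads $F(M)v\in\Sigma$. Apply Proposition~\ref{prop:taylor}.
\end{proof}

\begin{example}[Ordinary matrices]\label{ex:hom}
Let $F_m$ be the space of $m\times k$ matrices. For an injection $u:[m]\to[k]$ let $\dot u$ have ones in the positions $(i,u(i))$ and zeros elsewhere. The matrix Schubert cell is $\Omega_u=B_m\dot uB_k^T$. For $n\ge k$ we may take $v=\binom{I_k}{0}$, which lies in the open $B_n\times B_k^T$-orbit. The locus in Theorem~\ref{thm:univ} is then stable under the torus action on $C_w$, whose only fixed point is $\dot w$. Its Euler characteristic is therefore $\delta_{uw}$, and $\ssm(\Omega_u)=p_u|_{q=1}$. The cell that defines $\st_\lambda$ in \cite{FR} is the union of the $\Omega_u$ with $u([m])=I_\lambda$. This gives \eqref{eq:forget}.
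\end{example}

\section{Gram matrices over finite fields and dimer matchings}\label{sec:gram}

In Sections~\ref{sec:gram}--\ref{sec:finite} the functor $F$ is $\Lambda^2$ or $S^2$, so that $F(M)A=MAM^T$.

\subsection{Signed orbits}
Over a field of characteristic different from $2$, Gaussian elimination writes a symmetric or skew-symmetric matrix as $A=uA'u^T$, where $u$ is lower unitriangular and $A'$ has at most one nonzero entry in each row and column. The matrix $A'$ is unique by the Bruhat decomposition (see also \cite{Sze}), and its support is the diagram $z$ of $A$.

For a loop $j$, call $d_j(A)=A'_{jj}$ the \emph{pivot} at $j$. If $I$ is the set of non-null points of $z|_j$, then $d_j=\det A_{I,I}/\det A_{I\setminus j,I\setminus j}$. So $d_j$ is an invertible regular function on $\Sigma_z$. It satisfies $d_j(bAb^T)=b_{jj}^2d_j(A)$ for lower triangular $b$. Over $\FF_q$ we give the loop $j$ the sign $+$ if $d_j(A)$ is a square, and the sign $-$ otherwise.

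Signed diagrams also define classes over $\CC$. Let $D_j\to\Sigma_z$ be the Borel-equivariant double cover obtained by adjoining $\sqrt{d_j}$, and put
\[
 e_j^+=\tfrac12[D_j],\qquad e_j^-=[\Sigma_z]-\tfrac12[D_j].
\]
Since $D_j\times_{\Sigma_z}D_j$ is two copies of $D_j$, these are orthogonal idempotents for the fiber product over $\Sigma_z$. If $\zeta$ is the diagram $z$ with signs $\epsilon_j$, set $[\Sigma_\zeta]=\prod_je_j^{\epsilon_j}$. The sum of these classes over all choices of signs is $[\Sigma_z]$. They are defined over $\ZZ[\frac12]$. The virtual number of $\FF_q$-points of $[\Sigma_\zeta]$ above $A$ is $1$ if $A$ has signed diagram $\zeta$, and $0$ otherwise.

\begin{lemma}[Counting flags]\label{lem:count}
Let $q\equiv1\pmod4$, and let $A\in F_n(\FF_q)$ have signed diagram $z$. As $gB$ runs over the $q$ points of $Bs_iB/B$, the signed diagrams of the matrices $g^{-1}Ag^{-T}$ add up to $zT_i$.
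\end{lemma}

\begin{proof}
We may assume $A=A'$. View $A$ as the Gram matrix of a basis $v_1,\ldots,v_n$. Its signed diagram is an invariant of the form together with the flag $L_k=\operatorname{span}(v_1,\ldots,v_k)$. The flags that agree with $L$ outside position $i$ correspond to the $q+1$ lines in the plane $\Pi=\operatorname{span}(v_i,v_{i+1})$. We must show that their signed diagrams add up to $z+zT_i$. Put $a=z(i)$ and $b=z(i+1)$.

If $a=b=\infty$, or if the form is skew and $\{i,i+1\}$ is an arc, then all these flags have diagram $z$.

Suppose that $a<b$ and $\{a,b\}\ne\{i,i+1\}$. The map
\[
 \nu(v)=\langle v,v_a\rangle v_{i+1}-\langle v_{i+1},v\rangle v_a
\]
satisfies $\langle\nu v,v'\rangle+\langle v,\nu v'\rangle=0$. It sends $v_i$ to a nonzero multiple of $v_{i+1}$, it sends $v_b$ (if $b<\infty$) to a multiple of $v_a$, and it kills the other basis vectors. Hence $\nu^3=0$, and the isometries $\exp(t\nu)$ preserve $L_k$ for $k\ne i$. They carry $L$ to each of the $q$ flags given by the vectors $v_i+tv_{i+1}$. These flags therefore have diagram $z$, and the remaining one has diagram $s_iz$. This proves the first case of \eqref{eq:ruleU}. The second follows by interchanging $v_i$ and $v_{i+1}$.

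In the remaining cases the form is symmetric, and $\Pi$ is nondegenerate and orthogonal to the other basis vectors. An isotropic line gives an arc. Any other line gives two loops, whose signs are the square classes of the line and of its orthogonal complement in $\Pi$. Recall that $-1$ is a square. If the discriminant of $\Pi$ is a square, then $\Pi$ has two isotropic lines and $(q-1)/2$ lines of each sign. Otherwise it has $(q+1)/2$ lines of each sign. The two totals are
\[
 2\arc+\tfrac{q-1}2\bigl([++]+[--]\bigr)
 \qquad\text{and}\qquad
 \tfrac{q+1}2\bigl([+-]+[-+]\bigr).
\]
Subtracting $z$ gives \eqref{eq:ruleN}.
\end{proof}

The lemma holds for infinitely many $q$. It follows that, identically in $q$, the $T_i$ satisfy the Hecke relations, and $T_i$ commutes with restriction to $[m]$ when $i<m$.

\subsection{The expansions}
Collect the classes of all signed diagrams on $[m]$ in the vector
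\[
 \Psi_m=\sum_\zeta\Seg[\Sigma_\zeta]\,\zeta .
\]
Thus $\Seg(\Sigma_z)=[z]\Psi_m$. By \eqref{eq:pull} and additivity, $\Psi_n|_m=\Psi_m$.

\begin{proposition}\label{prop:word}
In both theories, for every word $i_1,\ldots,i_\ell$, reduced or not,
\[
 (\sT_{i_1}\cdots\sT_{i_\ell}\Psi_m)(0)=(\theta T_{i_1}\cdots T_{i_\ell})|_m .
\]
\end{proposition}

\begin{proof}
Take $n$ even and larger than $m$ and all the indices. Let $Y$ be the pullback of $[\Sigma_\zeta]$ to $F_n$. The matrix $J$ lies in the open $B$-orbit. By Lemmas~\ref{lem:const} and~\ref{lem:conv}, the coefficient of $\zeta$ on the left is therefore $E(Z)$, where $Z$ is the fiber of $\cT_{i_1}\cdots\cT_{i_\ell}Y$ over $J$.

The class $Z$ is defined over $R=\ZZ[\frac12,\sqrt{-1}]$. By Lemma~\ref{lem:count}, for every homomorphism $R\to\FF_q$ its number of points is the coefficient of $\zeta$ on the right, a polynomial in $q$. Katz's theorem \cite[Theorem~6.1.2]{Kat} says that a linear combination of varieties with a counting polynomial $Q$ in this sense has Hodge--Deligne polynomial $Q(uv)$. Hence its $\chi_{-q}$-genus is $Q(q)$ and its Euler characteristic is $Q(1)$.
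\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The expansion follows from Propositions~\ref{prop:taylor} and~\ref{prop:word}. By Lemma~\ref{lem:count} and the row reduction in the proof of Theorem~\ref{thm:univ}, the number $[z](\theta T_w)$ counts the $M\in C_w(\FF_q)$ with $MJM^T\in\Sigma_z(\FF_q)$. So the coefficient of $p_w$ is the conditional probability of this event given $\bw=w$. It lies in $[0,1]$, and Lemma~\ref{lem:converge} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
By the same two propositions, the coefficient of $p_w$ is $[z](\theta T_w)$ at $q=1$. There \eqref{eq:ruleU} reads $zT_i=s_iz$. Hence $\theta T_w$ is the involution $w^{-1}\theta w$, whose restriction to $[m]$ is $z(w)$. Lemma~\ref{lem:converge} gives the numerical statement.
\end{proof}

If $w([m])=I_\lambda$, then $z(w)$ has $d(\lambda)$ null points. With \eqref{eq:forget}, this recovers the first formula in \eqref{eq:rim}.

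\begin{remark}
In $K$-theory the $p_w$ are dual to the motivic Segre classes of matrix Schubert cells. The involution $q\mapsto q^{-1}$, $\xi_i\mapsto\xi_i^{-1}$, denoted by a bar, conjugates $\sT_i$ to $\sT_i^{-1}$. So the coefficient of $\overline{p_w}$ in a series $f$ is $q^{\ell}(\sT_{i_1}^{-1}\cdots\sT_{i_\ell}^{-1}f)(0)$, for a reduced word of $w$. For ordinary invertible matrices the orbits are indexed by permutations $u$, and the count of Lemma~\ref{lem:count} reads $uT_i=q\,us_i$ when $u(i)>u(i+1)$. Hence $\mathrm{id}\cdot q^\ell T_{i_1}^{-1}\cdots T_{i_\ell}^{-1}=w$, and the argument of Proposition~\ref{prop:word} gives $\mS(\Omega_w)=\overline{p_w}$. To expand $\mS(\Sigma_z)$ in the classes $\mS(\Omega_w)$, one replaces each $T_i/q$ in Theorem~\ref{thm:K} by its inverse $T_i+1-q$.
\end{remark}

\section{Symmetric matrices: Wick's formula and Chebyshev polynomials}\label{sec:sym}

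In this section $q=1$. Starting from $\theta$, no negative loop and no null point ever appears. So we work with diagrams $\zeta$ on $[n]$ that consist of arcs and unsigned loops. The rule is $\zeta T_i=s_i\zeta$, except that $[++]T_i=2\arc-[++]$.

\subsection{The Clifford algebra}
Let $g_{ij}=g_{ji}$ be commuting indeterminates. Consider the Clifford algebra over $\ZZ[g_{ij}]$ with generators $\psi_1,\ldots,\psi_n$ and relations $\psi_i\psi_j+\psi_j\psi_i=2g_{ij}$. For $u\in S_n$ and a diagram $\zeta$ with loops $f_1<\cdots<f_s$, put
\[
 \psi(\zeta,u)=\prod_{\text{arcs }\{i,j\}}g_{u(i)u(j)}\cdot\psi_{u(f_1)}\cdots\psi_{u(f_s)},
\]
and extend linearly in $\zeta$. The elements $\psi(\zeta,\mathrm{id})$ are linearly independent over $\ZZ$.

We have $\psi(\zeta T_i,u)=\psi(\zeta,us_i)$. If $i$ and $i+1$ are both loops, this is the Clifford relation. Otherwise it holds because $s_i$ preserves the order of the loops. By iteration,
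\begin{equation}\label{eq:clifford}
 \psi(\theta T_w,\mathrm{id})=\psi_{w^{-1}(1)}\psi_{w^{-1}(2)}\cdots\psi_{w^{-1}(n)}.
\end{equation}

\begin{lemma}[Wick's formula]\label{lem:wick}
Let $\zeta$ have arcs $\{i_a<j_a\}$ and loops $f_1<\cdots<f_s$, and let $k$ be the number of arcs. If $w(i_a)>w(j_a)$ for all $a$, then the coefficient of $\zeta$ in $\theta T_w$ is
\[
 (-1)^{\ell(w)}\,2^k\sgn(j_1i_1\cdots j_ki_k\,f_1\cdots f_s).
\]
Otherwise it is zero.
\end{lemma}

\begin{proof}
For a letter $j$ different from $f_1<\cdots<f_s$, the relations give
\[
 \psi_j\psi_{f_1}\cdots\psi_{f_s}
 =\pm(\text{the increasing product})
 +\sum_{f_a<j}(-1)^{a-1}2g_{jf_a}\psi_{f_1}\cdots\widehat{\psi_{f_a}}\cdots\psi_{f_s},
\]
where $\pm$ is the sign of the sorting permutation. By induction on the length, a word in distinct generators expands as a sum over sets of disjoint pairs $i<j$ in which $j$ stands to the left of $i$. Each pair contributes $2g_{ij}$, and the other letters are sorted. The sign is that of the permutation which rearranges the word into $j_1i_1\cdots j_ki_kf_1\cdots f_s$. Apply this to \eqref{eq:clifford}, in which the letter $i$ has position $w(i)$.
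\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Propositions~\ref{prop:taylor} and~\ref{prop:word}, we must sum Lemma~\ref{lem:wick} over all $\zeta$ with $\zeta|_m=z$. The sum is zero unless $w$ inverts every arc of $z$, so assume that it does.

The permutation $w$ increases after position $m$, and $w(m+c)$ is the $c$th column not in $w([m])$. So a contributing $\zeta$ joins each null point $\rho_a$ to a point $m+c_a$ with $1\le c_a\le h_a$, and its other points after $m$ are loops. It has $k+r$ arcs.

Let $\sigma(c_1,\ldots,c_r)$ be the sign of the permutation of $[n-m]$ that begins with $c_1,\ldots,c_r$ and then increases. Set $\sigma=0$ if two entries coincide. In the word of Lemma~\ref{lem:wick}, reverse the $r$ pairs $(m+c_a,\rho_a)$. Moving an adjacent pair does not change the sign, so we may then nest these pairs as $\rho_r\cdots\rho_1(m+c_1)\cdots(m+c_r)$ and place them after the loops of $z$. Hence the coefficient of $p_w$ is
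\[
 (-1)^{\ell(w)+r}\,2^{k+r}\,\varepsilon(z,w)\sum_{1\le c_a\le h_a}\sigma(c_1,\ldots,c_r).
\]

Extend $\sigma$ to an alternating multilinear form on $\ZZ^{n-m}$. The last sum is its value on the indicator vectors of the intervals $[1,h_1]\subset\cdots\subset[1,h_r]$. Subtracting from each vector the preceding one, we may replace these by the disjoint intervals $(h_{a-1},h_a]$, where $h_0=0$. Then $c_1<\cdots<c_r$ and $\sigma=(-1)^{\sum(c_a-a)}$, so the sum equals
\[
 \prod_{a=1}^r\ \sum_{h_{a-1}<c\le h_a}(-1)^{c-a}.
\]
This vanishes unless every $h_a-h_{a-1}$ is odd, that is, unless $h_a\equiv a\pmod2$ for all $a$. In that case each factor is $(-1)^{h_a-a}=1$.
\end{proof}

\subsection{The $2$-core}
We now deduce the second formula in \eqref{eq:rim}. Consider the Clifford algebra over $\ZZ[t]$ with
\[
 \alpha^2=\gamma^2=1,\qquad\alpha\gamma+\gamma\alpha=2t.
\]
Let $\tau$ be the linear form equal to $1$ on each element of the basis $1,\alpha,\gamma,\alpha\gamma$. Then $\tau(\alpha X)=\tau(X)=\tau(X\gamma)$ for all $X$.

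Send $\psi_i$ to $\alpha$ for $i\le m$ and to $\gamma$ for $i>m$. Accordingly, send $g_{ij}$ to $t$ if exactly one index is at most $m$, and to $1$ otherwise. Then $\tau$ takes the value $t^r$ on the image of $\psi(\zeta,\mathrm{id})$, where $r$ is the number of null points of $\zeta|_m$. By \eqref{eq:clifford}, the coefficient of $p_w$ in $\sum_rt^r\ssm(\Sigma^S_{m,r})$ is the value of $\tau$ on the word with $\alpha$ in the positions $w([m])=I_\lambda$ and $\gamma$ elsewhere.

Removing a domino from $\lambda$ replaces a subword $\gamma X\alpha$ by $\alpha X\gamma$, with $X\in\{\alpha,\gamma\}$. This does not change the product. The staircase with $\kappa$ rows has the word $\alpha\cdots\alpha(\gamma\alpha)^\kappa\gamma\cdots\gamma$. Finally, $(\gamma\alpha)^2=2t\gamma\alpha-1$ and $\tau(\gamma\alpha)=2t-1$, so $\tau((\gamma\alpha)^\kappa)=V_\kappa(t)$, as required.

\begin{example}
Let $m=3$ and $w=(2,4,6)$, so that $\lambda=(3,2,1)$. Then $w$ is $z$-admissible exactly when $z$ has no arcs and its set of null points is $\varnothing$, $\{1\}$, $\{3\}$, $\{1,2\}$ or $\{1,2,3\}$. Theorem~\ref{thm:sym} gives the coefficients $1,-2,-2,-4,8$. Weighted by $t^r$, they add up to $V_3=1-4t-4t^2+8t^3$.
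\end{example}

\section{The triangular product formula}\label{sec:finite}

We evaluate $\Psi_{2m}$ at a point where it factors, and then reorder the variables. Put $\bar x_i=-x_i/\xi_i$. The substitution $x_i\mapsto\bar x_i$ inverts the $i$th character of the torus; in cohomology $\xi_i=1$.

\begin{lemma}[Exchange relation]\label{lem:exch}
For $i<n$ we have $\sT_i\Psi_n=\Psi_nT_i$.
\end{lemma}

\begin{proof}
Apply $\sT_w$ to both sides and set $x=0$. By Proposition~\ref{prop:word}, the results are $(\theta T_wT_i)|_n$ and $((\theta T_w)|_n)T_i$, which are equal. Now use Proposition~\ref{prop:taylor} in $n$ variables.
\end{proof}

\begin{lemma}[Factorization]\label{lem:factor}
We have $\Psi_{2m}(x_1,\bar x_1,\ldots,x_m,\bar x_m)=K_1\otimes\cdots\otimes K_m$.
\end{lemma}

\begin{proof}
The substitution is restriction to the torus $\mathbb T'=\{\diag(t_1,t_1^{-1},\ldots,t_m,t_m^{-1})\}$. Let $U\subset F_{2m}$ be the open set where the leading principal minors of even size are nonzero. Each $A\in U$ is uniquely
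\[
 A=u\diag(A_1,\ldots,A_m)u^T,
\]
with $u$ block lower unitriangular and the $A_i$ invertible of size $2$. This identifies $U$ with a product. The diagram and the pivots of $A$ are those of the blocks. The torus $\mathbb T'$ preserves each $\det A_i$, and it fixes a block diagonal point $o\in U$ with antidiagonal blocks. By \eqref{eq:pull}, we may compute on $U$ at $o$. In the skew case $U$ is a single orbit, and we are done.

In the symmetric case pass to the \'etale cover $\tilde U$ obtained by adjoining $\delta_i=\sqrt{\det A_i}$, with $\mathbb T'$ acting trivially on $\delta_i$. The point $o$ lifts to a fixed point. Let $a_i$ be the upper left entry of $A_i$. The map $a=(a_1,\ldots,a_m):\tilde U\to F_1^m$ is smooth and equivariant.

If $a_i=0$, then $A_i$ has diagram $\arc$. Otherwise it has two loops, with pivots $a_i$ and $\delta_i^2/a_i$. The two associated double covers are equivariantly isomorphic, by $\sqrt{a_i}\mapsto\delta_i/\sqrt{a_i}$. Since $e^+e^-=0$, the class $[\Sigma_\zeta]$ pulls back to zero on $\tilde U$ unless $\zeta$ is a concatenation of blocks $\arc$, $[++]$, $[--]$. In that case it becomes the pullback under $a$ of the corresponding product of the classes $[\{0\}]$, $e^+$, $e^-$ on the line $F_1$.

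It remains to compute on this line, whose dual has class $\xi^2$. We have $\mC[\{0\}]=1-\xi^2$ and $\mC[\CC^*]=(1-q)\xi^2$. The squaring map $\CC\to F_1$ has class $(1-q\xi)(1+\xi)$, so the double cover of $\CC^*$ has class $(1-q)\xi(1+\xi)$. Thus $\mC(e^\pm)=\frac12(1-q)\xi(\xi\pm1)$. Since
\[
 1-\xi_i^2=(1-q)x_{ii},\qquad 1-q\xi_i^2=(1-q)(1+qx_{ii}),
\]
the three Segre classes are the coefficients of $K_i$. In cohomology they are $2x_i/(1+2x_i)$, $1/(1+2x_i)$ and $0$, again as in $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Start from $(x_1,\bar x_1,\ldots,x_m,\bar x_m)$. For $i=2,\ldots,m$, move $x_i$ to the left past $\bar x_{i-1},\ldots,\bar x_1$. The move past $\bar x_j$ takes place in positions $k=i+j-1$ and $k+1$. By \eqref{eq:exchange} and Lemma~\ref{lem:exch}, it multiplies the value of $\Psi_{2m}$ on the right by
\[
 1+\frac{x_i-\bar x_j}{1-\bar x_j+qx_i}(T_k-q)=\frac{1+x_{ij}T_k}{1+qx_{ij}} .
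\]
By Lemma~\ref{lem:factor}, the vector in the theorem is therefore $\Psi_{2m}(x_1,\ldots,x_m,\bar x_1,\ldots,\bar x_m)$. Its restriction to $[m]$ is $\Psi_m(x_1,\ldots,x_m)$, which proves the formula.

The coefficients of $K_i$ add up to $1$, because $\xi_i^2=1+(q-1)x_{ii}$. Those of $zT_k$ add up to $q$. For $q\ge1$ and $x_i\ge0$, the coefficients of $K_i$ are nonnegative, and the only entry of $1+x_{ij}T_k$ that can be negative is $1+\frac{q-3}2x_{ij}$, in the symmetric case. This proves the last assertion.
\end{proof}

\begin{example}\label{ex:two}
For $S^2\CC^2$ in cohomology, Theorem~\ref{thm:finite} gives the following numerators, over the common denominator $(1+2x_1)(1+2x_2)(1+x_1+x_2)$.
\[
\begin{array}{l|l}
 z&\csm(\Sigma_z^S)\\ \hline
 \text{loop, loop}&1-x_1+x_2\\
 \text{arc}&2x_1(1+2x_2)\\
 \text{loop, null}&2(x_1+x_2)(1+x_2)\\
 \text{null, loop}&2x_1(x_1+x_2)\\
 \text{null, null}&4x_1x_2(x_1+x_2)
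\end{array}
\]
The sums by corank agree with the values in \cite{PR}. The first class is negative for $x_2=0$ and $x_1>1$. So no probability model for the symmetric Borel orbits can cover the region $x_i+x_j\le c$ with $c>1$.
\end{example}

\section{Events in other Lie types}\label{sec:lie}

Let $X=G/B$ and $X_w=BwB/B$. We use two known facts. For constructible $Z,Z'\subset X$ and general $g\in G$, one has $\int_X\ssm(Z)\csm(Z')=\chi(Z\cap gZ')$ \cite{Sch}. Moreover, $\int_X\ssm(X^u)\csm(X_w)=\delta_{uw}$ \cite{AMSS1}. Together they give
\[
 c_w(Z)=\chi(Z\cap gX_w).
\]
Let $\pi_i:X\to G/P_i$ be the $\PP^1$-bundle of a simple root. On constructible functions, the operators $\cT_i=\pi_i^*\pi_{i*}-1$ are involutions, since $\chi(\PP^1)=2$. By the Bruhat decomposition, their product along a reduced word of $w$ sends $\one_Z$ to the function $gB\mapsto\chi(Z\cap gX_w)$. So they define a representation $w\mapsto\cT_w$ of $W$, and $c_w(Z)$ is the general value of $\cT_w\one_Z$.

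\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (1) implies (2).

Suppose that $H$ has no dense orbit. By Rosenlicht's theorem there is a nonconstant $H$-invariant rational function. Its level sets give infinitely many disjoint, $H$-stable, locally closed hypersurfaces. For such a hypersurface $Z$, the numbers $c_{s_i}(Z)$ are the coefficients of $[\overline Z]$ in the Schubert divisors, so one of them is at least $1$. Choose two hypersurfaces $Z,Z'$ with the same index $i$. Since $c_{s_i}(X)=1$, we get $c_{s_i}(X\setminus(Z\cup Z'))<0$. Thus (2) fails, and so does (3).

Now suppose that $H$ has a dense orbit. By the theorem of Brion and Vinberg it has finitely many orbits, and a nonempty intersection of an orbit with a fiber of $\pi_i$ is one of the following \cite{Kno}: the whole fiber; a point or its complement; a pair of points or its complement $\CC^*$. By \cite[Proposition~2.1]{Res}, $H$ has minimal rank if and only if every fiber either lies in one orbit or is divided by the orbits into a point and an affine line. Equivalently, $\CC^*$ never occurs.

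If an orbit $\mathcal O$ meets a fiber of $\pi_i$ in $\CC^*$, then $\cT_i\one_{\mathcal O}=-\one_{\mathcal O}$. Hence $c_{ws_i}(\mathcal O)=-c_w(\mathcal O)$ for all $w$. Since $\ssm(\mathcal O)\ne0$, some coefficient is negative. So (2) implies (3).

If $\CC^*$ never occurs, then $\cT_i$ permutes the functions $\one_{\mathcal O}$. It fixes the orbits that are unions of fibers, and it interchanges the orbit of a point with the orbit of the complementary affine line. This is Knop's action of $s_i$. Therefore $\cT_w\one_{\mathcal O}=\one_{w\mathcal O}$, whose general value is $1$ if $w\mathcal O=\mathcal O_0$ and $0$ otherwise. This proves the formula. Each $w$ occurs for exactly one orbit, so (1) follows.
\end{proof}

\section{Further directions}

\subsection{Closed forms}
In $K$-theory our coefficients are given by a point count and by the finite rule \eqref{eq:ruleU}--\eqref{eq:ruleN}. We do not have a closed form for them comparable to Theorem~\ref{thm:sym}. Likewise, Section~\ref{sec:lie} computes $c_w(\mathcal O)$ recursively for every spherical subgroup, but we have evaluated it only in minimal rank and for symmetric matrices. It would be interesting to find a substitute for the Clifford algebra for the other symmetric pairs.

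\subsection{Positivity}
By Theorem~\ref{thm:finite}, all symmetric classes are nonnegative on the orthant $x_i\ge0$ when $q\ge3$. By Example~\ref{ex:two}, this fails at $q=1$. We do not know the smallest $q$ for which it holds in every rank.

\begin{thebibliography}{AMSS24}

\bibitem[AM16]{AM} P.~Aluffi and L.~C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016), 2603--2625.

\bibitem[AMSS23]{AMSS1} P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023), 3257--3320.

\bibitem[AMSS24]{AMSS2} P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:1902.10101.

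\bibitem[BW22]{BW} A.~Borodin and M.~Wheeler, \emph{Colored stochastic vertex models and their spectral theory}, Ast\'erisque 437 (2022).

\bibitem[BSY10]{BSY} J.-P. Brasselet, J.~Sch\"urmann, and S.~Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem[Bri01]{Bri} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001), 263--299.

\bibitem[FR18]{FR} L.~M. Feh\'er and R.~Rim\'anyi, \emph{Chern--Schwartz--MacPherson classes of degeneracy loci}, Geom. Topol. 22 (2018), 3575--3622.

\bibitem[FRW21]{FRW} L.~M. Feh\'er, R.~Rim\'anyi, and A.~Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021), 153--189.

\bibitem[Gal21]{Gal} P.~Galashin, \emph{Symmetries of stochastic colored vertex models}, Ann. Probab. 49 (2021), 2175--2219.

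\bibitem[HMP22]{HMP} Z.~Hamaker, E.~Marberg, and B.~Pawlowski, \emph{Involution pipe dreams}, Canad. J. Math. 74 (2022); arXiv:1911.12009.

\bibitem[Jeo25]{Jeo} M.~Jeon, \emph{Motivic classes of isotropic degeneracy loci and symmetric orbit closures}, arXiv:2509.24348.

\bibitem[Kat08]{Kat} N.~M. Katz, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008), 555--624.

\bibitem[Kno95]{Kno} F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.

\bibitem[KZJ21]{KZ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.

\bibitem[KZJ24]{KZ2} A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, arXiv:2411.11208.

\bibitem[Lus85]{Lus} G.~Lusztig, \emph{Equivariant K-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. 94 (1985), 337--342.

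\bibitem[LV83]{LV} G.~Lusztig and D.~A. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983), 365--379.

\bibitem[Ohm06]{Ohm} T.~Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134.

\bibitem[PR19]{PR} S.~Promtapan and R.~Rim\'anyi, \emph{Characteristic classes of symmetric and skew-symmetric degeneracy loci}, arXiv:1908.07373.

\bibitem[Res10]{Res} N.~Ressayre, \emph{Spherical homogeneous spaces of minimal rank}, Adv. Math. 224 (2010); arXiv:0909.0653.

\bibitem[Rim26]{Rim} R.~Rim\'anyi, \emph{Probability-theoretic interpretation of degeneracy locus formulas}, arXiv:2609.06237.

\bibitem[RW21]{RW} P.~Rudnicki and A.~Weber, \emph{Characteristic classes of Borel orbits of square-zero upper-triangular matrices}, arXiv:2108.03598.

\bibitem[Sch17]{Sch} J.~Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in: Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017, 207--231.

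\bibitem[Sze07]{Sze} F.~Szechtman, \emph{Equivalence and congruence of matrices under the action of standard parabolic subgroups}, Electron. J. Linear Algebra 16 (2007), 325--333.

\bibitem[WY17]{WY} B.~J. Wyser and A.~Yong, \emph{Polynomials for symmetric orbit closures in the flag variety}, Transform. Groups 22 (2017), 267--290.

\end{thebibliography}

\end{document}
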